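\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Covering the Basin by a Fractal Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Barnsley and Vince that the tiling
obtained from an iterated function system and a full word covers the basin of
the attractor. The proof uses one convergent subsequence. It applies to every
point-fibred attractor, hence to every contractive system, and to an arbitrary
attractor when the word is uniformly full. Without some such hypothesis the
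theorem, as originally stated, is shown to be false.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the region covered by a tiling built from an iterated
function system (IFS). Enlarging an attractor by the inverse functions of its
IFS is the idea behind the fractal blowups of Strichartz \cite{S}. Barnsley and
Vince \cite{BV} used it to attach a tiling to each infinite word. Related
constructions have since been studied by L.~Barnsley, M.~Barnsley, de~Wit, and
Vince; see \cite{BBV,BW,V}. The main theorem of \cite{BV} is Theorem~4.3 there,
with Theorem~3.8 as its non-overlapping case. It asserts that the tiling of a
\emph{full} word covers the basin of the attractor, and covers the whole space
when the IFS is contractive. Theorem~3.9 there is a version for random words.

The proof in \cite{BV} is given again in \cite[Theorem~4.5]{BV2}, where all
attractors are assumed point-fibred; we know of no other proof in that
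generality. As printed, it is circular. A neighborhood of the attractor is
chosen to suit a block of the word, and the block must then begin after the
orbit has entered that neighborhood. For point-fibred attractors this can be
repaired with the proof of \cite[Theorem~3.7(4)]{BV}. One introduces addresses
and reversible words, shows that a full word is reversible, shows that a
reversible word repeats a single suitable block, and only then applies the
neighborhood argument.

The contribution of this note is to replace that chain by one step: an orbit
that never enters the attractor yields a fibre with two different points. No
coordinate map, reversible word, or choice of neighborhood is needed. The
version for random words follows without the chaos game theorem \cite{BV3} and
without compactness of the space, both of which are used in \cite{BV}.

The ingredients have precedents. The reformulation in terms of orbits is from
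\cite{BV}, as is the device of taking a limit of reversed initial segments of
the word. Limit points of orbits were related to fibres by Barnsley and
Le\'sniak \cite[Theorem~1]{BL}; for contractive systems see also
\cite[Section~2]{BBV}.

The scope of the result is as follows. The assertions of \cite{BV} for
contractive systems are proved as stated. The assertions about the basin are
proved for all point-fibred attractors, which is the generality of \cite{BV2},
and for arbitrary attractors when the word is uniformly full. In \cite{BV} they
are stated with no such hypothesis. We do not prove them in that form, because
in that form they are false.

Section~\ref{sec:IFS} fixes notation. Section~\ref{sec:N} treats
non-overlapping attractors and random words. The general case, with the proof
of the main theorem (Theorem~\ref{thm:O}), is in Section~\ref{sec:O}. The
counterexamples are in Section~\ref{sec:E}; the proofs do not depend on them.
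No result from the papers cited above is used.

\section{Iterated Function Systems, Attractors, and Fibres}
\label{sec:IFS}

Throughout, $(\X,d)$ is a complete metric space and $F=(\X;f_1,\dots,f_N)$ is
an \textbf{invertible IFS}, that is, a finite list of homeomorphisms of $\X$.
For $S\subseteq\X$, write $F(S)=\bigcup_i f_i(S)$, and write $S^o$ for the
interior of $S$. Words are formed from the alphabet $[N]=\{1,\dots,N\}$. The
first $k$ letters of $\omega\in[N]^\infty$ form the word $\omega|k$, and
$f_w=f_{w_1}\circ\cdots\circ f_{w_k}$ for $w\in[N]^k$.

\begin{definition}
An \textbf{attractor} is a nonempty compact set $A=F(A)$ having an open
neighborhood $U$ such that $F^k(S)\to A$ in the Hausdorff metric for each
nonempty compact $S\subseteq U$. Its \textbf{basin} $B$ is the union of all
such $U$.
\end{definition}

\begin{definition}
The \textbf{fibre} of $\omega\in[N]^\infty$ is the nested intersection
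$\bigcap_k f_{\omega|k}(A)$. The attractor is \textbf{point-fibred} if each
fibre is a single point or, equivalently, if $\diam f_{\omega|k}(A)\to0$ for
every $\omega$.
\end{definition}

This notion is due to Kieninger \cite{K}. The definition in \cite{BV,BV2}
concerns all compact subsets of $B$, so it implies the one above. The IFS is
\textbf{contractive} if its functions have a common Lipschitz constant
$\lambda<1$ for some metric $\hat d$ that gives the topology of $\X$. Fibres
then have $\hat d$-diameter zero, so $A$ is point-fibred.

Given $\theta\in[N]^\infty$, let $g_0$ be the identity and put
\[
g_n=f_{\theta_n}\circ\cdots\circ f_{\theta_1},
\qquad
B(\theta)=\bigcup_{n\ge0}g_n^{-1}(A).
\]
Thus $x\in B(\theta)$ exactly when the \textbf{orbit} $x_n=g_n(x)$ enters $A$.
An orbit that enters $A$ stays there. Since $x_n\in F^n(\{x\})$,
\begin{equation}\label{eq:approach}
d(x_n,A)\to0\qquad\text{for every }x\in B.
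\end{equation}

\section{Covering by Tiles from a Non-overlapping IFS}
\label{sec:N}

\begin{definition}
Two sets \textbf{overlap} if their intersection has an interior point. A
\textbf{tiling} of $S$ is a collection of nonempty compact sets with union $S$,
no two of which overlap. The attractor is \textbf{non-overlapping} if $f_i(A)$
and $f_j(A)$ do not overlap for $i\ne j$. It is \textbf{just touching} if, in
addition, two of these sets meet.
\end{definition}

For a non-overlapping attractor and a word $\theta$, the tiling of \cite{BV} is
\[
T_\theta=\{\,g_n^{-1}(f_w(A)) : n\ge1,\ w\in[N]^n\,\}.
\]

\begin{definition}
The word $\theta$ is \textbf{full} if there is a compact set $A'\subseteq A^o$
such that
\begin{equation}\label{eq:full}
f_{\theta_n}\circ\cdots\circ f_{\theta_{m+1}}(A)\subseteq A'
\end{equation}
for pairs $n>m$ with $m$ arbitrarily large. It is \textbf{uniformly full} if
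these pairs can be chosen with $n-m$ constant.
\end{definition}

The first notion is \cite[Definition~3.4]{BV}. The condition $A'\subseteq A^o$
is misprinted there and appears correctly in \cite[Section~4]{BV2}.

\begin{theorem}\label{thm:N}
Let $A$ be a non-overlapping attractor and $\theta$ a full word. Then
$T_\theta$ is a tiling of $B(\theta)$. If $A$ is point-fibred, or if $\theta$
is uniformly full, then $B\subseteq B(\theta)$. If $F$ is contractive, then
$B(\theta)=\X$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:tiling} and Theorem~\ref{thm:O} below with
$M^n_i=f_i(A)$ for all $n$ and $i$. For this choice $T_{\M,\theta}=T_\theta$.
\end{proof}

A word is \textbf{random} if, for some $p>0$, each letter has conditional
probability at least $p$ of occurring in each position, given the earlier
letters.

\begin{theorem}\label{thm:R}
Let $A$ be a non-overlapping attractor such that $f_w(A)\subseteq A^o$ for some
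finite word $w$; this holds whenever $A$ is point-fibred and $A^o\ne\emptyset$.
For a random word $\theta$, the tiling $T_\theta$ almost surely covers $B$, and
almost surely covers $\X$ if $F$ is contractive.
\end{theorem}

\begin{proof}
Cut $\theta$ into consecutive blocks of the same length $k$ as $w$. Given the
earlier blocks, each block is $w$ written backwards with probability at least
$p^k$. Almost surely this happens infinitely often. Then $\theta$ is uniformly
full, with $A'=f_w(A)$, and Theorem~\ref{thm:N} applies.

Concerning the existence of $w$, let $a\in A^o$. Since $A=F(A)$, a word
$\omega$ can be chosen letter by letter so that $a\in f_{\omega|k}(A)$ for all
$k$. If $A$ is point-fibred, these sets lie in $A^o$ for large $k$.
\end{proof}

\section{Covering by Tiles from an Overlapping IFS}
\label{sec:O}

Now let $A$ be any attractor. As in \cite{BV}, overlaps are removed by masks.

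\begin{definition}
A \textbf{mask} is a list of compact sets $M_i\subseteq f_i(A)$, $i\in[N]$,
possibly empty, that cover $A$ and of which no two overlap. A sequence $\M$ of
masks $(M^n_1,\dots,M^n_N)$, $n\ge1$, is \textbf{adapted} to $\theta$ if
$M^n_{\theta_n}=f_{\theta_n}(A)$ for all $n$.
\end{definition}

For such a sequence, put $P_0=\{A\}$ and, discarding empty sets,
\[
P_n=\{\,f_i(t)\cap M^n_i : i\in[N],\ t\in P_{n-1}\,\},
\qquad
T_{\M,\theta}=\bigcup_{n\ge0}g_n^{-1}(P_n).
\]

The tilings of \cite[Section~4]{BV} are the case in which the first mask is
given and
\[
M^{n+1}_i=\overline{M^n_i\setminus f_{\theta_{n+1}}(A)}
\qquad\text{for } i\ne\theta_{n+1}.
\]
Indeed, substitution in \cite[(4.1)]{BV} shows that the objects called
$f_{n+1,i}$, $M_{n+1,i}$, and $T_{n+1}$ there are $g_n^{-1}\circ f_i\circ g_n$,
$g_n^{-1}(M^{n+1}_i)$, and $g_n^{-1}(P_n)$. We have added the closure to keep
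the tiles compact; it does not affect their union.

\begin{prop}\label{prop:tiling}
$T_{\M,\theta}$ is a tiling of $B(\theta)$.
\end{prop}

\begin{proof}
If $P_{n-1}$ tiles $A$, then the sets $f_i(t)\cap M^n_i$ tile $M^n_i$ for each
$i$, so $P_n$ tiles $A$. Taking $i=\theta_n$ gives
$f_{\theta_n}(P_{n-1})\subseteq P_n$. Hence the collections $g_n^{-1}(P_n)$
increase with $n$, and they tile the sets $g_n^{-1}(A)$.
\end{proof}

\begin{theorem}\label{thm:O}
Let $A$ be an attractor of an invertible IFS $F$, let $\theta$ be a full word,
and let $\M$ be adapted to $\theta$. If $A$ is point-fibred, or if $\theta$ is
uniformly full, then $T_{\M,\theta}$ covers the basin $B$. If $F$ is
contractive, then $T_{\M,\theta}$ is a tiling of $\X$.
\end{theorem}

\begin{proof}
Suppose that $x\in B$ is not covered, so that its orbit $x_n$ never enters $A$.
Let $n\to\infty$ through the values in \eqref{eq:full}. For these,
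$g_n(A)\subseteq A'$, because $g_m(A)\subseteq A$. By \eqref{eq:approach} and
compactness, there is a subsequence along which
\[
x_n\to y
\qquad\text{and}\qquad
\theta_n\theta_{n-1}\cdots\theta_1\to\omega\in[N]^\infty
\ \text{ letter by letter}.
\]
No $x_n$ lies in $A$, so $y\notin A^o$, and therefore $y\notin A'$.

Fix $k$. For large $n$ in the subsequence, $g_n=f_{\omega|k}\circ g_{n-k}$.
Hence $f_{\omega|k}(A)$ contains $g_n(A)$, and so meets $A'$. It also contains
$y$, because $(f_{\omega|k})^{-1}(y)=\lim x_{n-k}$ lies in $A$ by
\eqref{eq:approach}. Thus
\[
\diam f_{\omega|k}(A)\ge d(y,A')>0\qquad\text{for every }k,
\]
which is impossible if $A$ is point-fibred. If instead the pairs in
\eqref{eq:full} all have the same difference $k=n-m$, then
$y\in f_{\omega|k}(A)\subseteq A'$, which is also impossible.

If $F$ is contractive, the usual estimate suffices. For $x\in\X$, $a\in A$, and
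$n$ as in \eqref{eq:full}, we have
$\hat d(x_n,A')\le\hat d(g_n(x),g_n(a))\le\lambda^n\hat d(x,a)\to0$. Since $A'$
is a compact subset of $A^o$, the orbit of $x$ enters $A$.
\end{proof}

\section{Tilings from an Attractor that is not Point-Fibred}
\label{sec:E}

For an arbitrary attractor, the proof above shows that the tiling of a full
word can miss a point of the basin only if some fibre meets both $A'$ and the
boundary of $A$. The first example shows that points can indeed be missed, so
Theorems~3.8 and~4.3 of \cite{BV} need an added hypothesis. As in the
Barnsley--Vince triangle studied in \cite{LSS}, one of its functions fixes an
edge of the attractor pointwise.

\begin{example}
(A full word whose tiling does not cover the basin) Give $\R^2$ the maximum
metric and let $A=[0,1]^2$. The points at distance $r>0$ from $A$ form the
boundary $Q_r$ of the square $[-r,1+r]^2$. Put $s(r)=1/(1+|\log_2r|)$, so that
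\[
0<s(r)\le1,\qquad \lim_{r\to0}s(r)=0,\qquad \sum_{j\ge1}s(2^{-j}r)=\infty .
\]
Let $h$ fix $A$ pointwise and slide each $Q_r$ counterclockwise along itself
through arc length $s(r)$. Since $s$ is continuous and tends to $0$ with $r$,
the map $h$ is a homeomorphism of $\R^2$; its inverse slides clockwise. Let
$c(u)$ equal $u/2$ for $u\le0$, $u$ for $0\le u\le1$, and $(u+1)/2$ for
$u\ge1$. Define three homeomorphisms by
\begin{align*}
f_1(u,v)&=h\bigl(c(u),\,v/2\bigr),\\
f_2(u,v)&=\bigl((1-u)/2,\,(1+v)/2\bigr),\\
f_3(u,v)&=\bigl((1+u)/2,\,(1+v)/2\bigr).
\end{align*}
They map $A$ affinely onto its lower half and its two upper quarters.

\smallskip
\emph{The square $A$ is a just touching attractor with basin $\R^2$.}
We have $F(A)=A$ and $d(f_i(z),A)\le d(z,A)/2$ for all $i$ and $z$. So it is
enough to show that, for each $z\in\R^2$ and each nonempty open $U\subseteq A$,
the set $F^n(\{z\})$ meets $U$ for all large $n$.

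Take a point of $U$ with irrational second coordinate, and a word $\omega$
whose fibre contains it. This word does not end in $111\cdots$, for the second
coordinate would then be rational. Every letter halves the height of the
rectangle $f_{\omega|k}(A)$, and the letters $2$ and $3$ halve its width. Hence
$f_{\omega|k}(A)\subseteq U$ for some $k$. Moreover
$f_1(f_2^j(z))\to f_1(\frac13,1)=(\frac13,\frac12)\in A^o$. Therefore
$f_{\omega|k}\circ f_1\circ f_2^j(z)\in U$ for all large $j$.

\smallskip
\emph{An orbit that avoids $A$.}
Let $W$ consist of the points $(u,v)$ with $u\le1$ that lie on the left or
bottom side of some $Q_r$ with $0<r\le1$. We claim that for each $z\in W$ there
is a $k\ge1$ with $f_2(f_1^k(z))\in W$.

The map $(u,v)\mapsto(c(u),v/2)$ takes $W\cap Q_r$ into $W\cap Q_{r/2}$. It
lowers $u-v$ by at most $r/2$, because $c(u)\ge u$ and $v\ge-r$ there. Next $h$
moves the point through arc length $s(r/2)\le1$, down the left side, along the
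bottom, and possibly up the right side. Either the point stays in $W$ and $u-v$
rises by $s(r/2)$, or it lands in $R=(1,2]\times[-1,1]$. Since $u-v$ is bounded
on $W$ and
\[
\sum_{j\ge1}\bigl(s(2^{-j}r)-2^{-j}r\bigr)=\infty,
\]
some $f_1^k(z)$ with $k\ge1$ lies in $R$. Finally,
$f_2(R)=[-\frac12,0)\times[0,1]\subseteq W$, which proves the claim.

Start at $x=(-1,0)\in W$ and apply the claim repeatedly. This produces a word
\[
\theta=1^{k_1}\,2\,1^{k_2}\,2\,1^{k_3}\,2\cdots,\qquad k_j\ge1,
\]
for which the orbit of $x$ lies in $W$ infinitely often. As $W$ is disjoint
from $A$, the orbit never enters $A$. So no tile of $T_\theta$, or of any
$T_{\M,\theta}$, contains $x$.

\smallskip
\emph{The word $\theta$ is full.}
Blocks of the form $2\,1^k\,2\,1$ occur arbitrarily late in $\theta$, and for
every $k$,
\[
f_1\circ f_2\circ f_1^k\circ f_2(A)
\subseteq f_1\circ f_2\bigl([0,\tfrac12]\times[0,1]\bigr)
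=[\tfrac14,\tfrac12]^2\subseteq A^o .
\]
\end{example}

The second example shows that the hypothesis on $w$ in Theorem~\ref{thm:R}
cannot be weakened to $A^o\ne\emptyset$, even on a compact space. Thus
\cite[Theorem~3.9]{BV} also needs an added hypothesis.

\begin{example}
(An attractor for which no tiling covers the basin) Let $Y$ be the compact
group $(\Z/2\Z)^{\Z}$ with a translation invariant metric, and let $\sigma$ be
the shift, $(\sigma y)_j=y_{j+1}$. Choose $e\in Y$ such that
$\{\sigma^je:j\ge0\}$ is dense. On the compact metrizable space
$\X=[-\infty,\infty]\times Y$ define, for $i=1,2$,
\[
f_i(t,y)=\Bigl(\frac{t+\epsilon}{2},\,z\Bigr),\qquad z=\sigma y+ie,
\]
where the digit $\epsilon\in\{0,1\}$ is congruent to $i+z_0$ modulo $2$. The
digit is locally constant, so each $f_i$ is a homeomorphism. Let
$A=[0,1]\times Y$, which has nonempty interior. Over each $z\in Y$, the sets
$f_1(A)$ and $f_2(A)$ occupy the two halves of $[0,1]$. Their union is $A$ and
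their intersection is $\{\frac12\}\times Y$.

Let $S\subseteq\R\times Y$ be nonempty and compact, and let $(t,y)\in S$. The
first coordinates of points of $F^n(S)$ approach $[0,1]$ uniformly. The second
coordinates include $\sigma^ny+\sigma^je$ for $0\le j<n$, so they become dense
in $Y$ as $n\to\infty$. Given $a\in A$ and $k\ge1$, write $a=f_w(t',y')$ with
$w\in[2]^k$ and $(t',y')\in A$. For all large $n$, the set $F^n(S)$ contains a
point $(t'',y'')$ with $t''\in[-1,2]$ and $y''$ as close to $y'$ as we wish. In
particular, we may assume that $f_w$ uses the same $k$ digits at both points.
Then $f_w(t'',y'')\in F^{n+k}(S)$ differs from $a$ by at most $2^{1-k}$ in the
first coordinate, and by as little as we wish in the second. Hence
$d(a,F^n(S))\to0$ for each $a\in A$, and $F^n(S)\to A$ by compactness. So $A$
is a just touching attractor whose basin contains $\R\times Y$.

Now let $\theta$ be any word. The second coordinate of $g_n(t,y)$ is
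$\sigma^ny+b_n$, where $b_n\in Y$ depends only on $\theta$ and $n$. The digit
used at step $n$ is therefore $\theta_n+y_n+(b_n)_0$ modulo $2$. Choose
$y_1,y_2,\dots$ to make all these digits zero. Then $g_n(-1,y)$ has first
coordinate $-2^{-n}$ for every $n$. The point $(-1,y)$ lies in the basin but in
no tile of $T_\theta$.
\end{example}

\end{document}
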